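\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{Geodesic ideal triangulations by reduction modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Luo, Schleimer and Tillmann that every cusped hyperbolic $n$--manifold has a finite regular cover triangulated by embedded geodesic ideal simplices, and of its counterpart for manifolds with totally geodesic boundary. The vertices of a polyhedral decomposition, viewed as vectors, are coloured by their residues modulo one maximal ideal. The simplices are then read off from lexicographically largest linear combinations. No separability theorem is used.
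\end{abstract}

\maketitle

The convex hull construction of Epstein and Penner \cite{EP} cuts a cusped hyperbolic manifold into convex ideal polyhedra. Each polyhedron is easily triangulated on its own, but the triangulations need not match across glued faces. Luo, Schleimer and Tillmann \cite{LST} showed that this difficulty disappears in a finite cover. This note gives a simpler proof of their result. Manifolds are complete, connected and of dimension $n\ge 2,$ and they need not be orientable.

\begin{thm}[Luo--Schleimer--Tillmann]\label{thm:ideal}
If $M$ is a non-compact hyperbolic $n$--manifold of finite volume, then some finite regular cover of $M$ is triangulated by embedded geodesic ideal $n$--simplices.
\end{thm}

A three-dimensional version appears in an earlier preprint of Schlenker \cite{Sch}. Futer, Hamilton and Hoffman \cite{FHH} use stronger separability results to find covers of cusped 3--manifolds with infinitely many geodesic ideal triangulations. Ge \cite{Ge} has recently shown that in dimension three no cover is needed if the tetrahedra are not required to be embedded. His argument is a count based on Euler's formula and is specific to that dimension.

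When the boundary is non-empty, Kojima's decomposition \cite{Ko1} into partially truncated polyhedra takes the place of that of Epstein and Penner. The proof below covers this case at the same time.

\begin{thm}[Luo--Schleimer--Tillmann]\label{thm:truncated}
If $M$ is a hyperbolic $n$--manifold of finite volume whose boundary is non-empty and totally geodesic, then some finite regular cover of $M$ is triangulated by embedded geodesic partially truncated $n$--simplices.
\end{thm}

No new vertices are introduced. Starting from the decomposition in \cite{Ko2}, whose cells have at most one ideal vertex, one therefore also recovers the virtual form of a conjecture of Frigerio \cite{Fr} obtained in \cite{LST}. (For the conjecture itself, see \cite{Ge}.)

\begin{cor}
If $n=3,$ the triangulation in Theorem \ref{thm:truncated} can be chosen so that no tetrahedron has two ideal vertices.
\end{cor}

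The cover comes from the following statement, which involves no geometry.

\begin{pro}[Colouring]\label{pro:colouring}
Let $\Gamma\le\GL_d(\R)$ be finitely generated, and let $\A$ be a $\Gamma$--invariant family of finite subsets of $\R^d$ with finitely many orbits. Then there are a normal subgroup $\Lambda\le\Gamma$ of finite index and a $\Lambda$--invariant map $c$ from $\bigcup\A$ to a finite set such that $c$ is injective on each member of $\A.$
\end{pro}

The plan of making the vertices of each cell inequivalent and then ordering them is due to \cite{LST}. There, peripheral subgroups are first shown to be separable, using residual finiteness, a doubling argument of Long and Niblo \cite{LN} for boundary components, and a different argument for cusps. One cover is then built for each pair of equivalent vertices of a cell, a common regular cover is taken, and its cells are subdivided by iterated coning. Here a single reduction of the vertex vectors gives the regular cover directly, and peripheral subgroups never appear. The iterated coning is replaced by a rule for writing each point in terms of vertices. The uniqueness built into this rule shows that the pieces are simplices, that they match, and that they embed.

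Both tools have a history. Reduction modulo a maximal ideal is the method of Mal'cev \cite{Ma}, and it underlies the separability results of Long \cite{Lo} and Bergeron \cite{Be}. The subdivision obtained is the classical pulling triangulation, as in \cite{LST}, and its description by optimal solutions of a linear program is familiar in discrete geometry \cite{DRS, ST}. None of these results is assumed below. Theorems \ref{thm:ideal} and \ref{thm:truncated} are deduced from the polyhedral decomposition (Theorem \ref{thm:cells}) and the Nullstellensatz.

\section{Reduction modulo a maximal ideal}

The form of the Nullstellensatz needed is that \emph{a field which is finitely generated as a ring is finite.} To recall the reason: such a field is a finite extension of its prime field \cite[Proposition 7.9]{AM}. In characteristic zero it would thus be integral over some $\Z[1/q],$ which is impossible since $\Z[1/q]$ is not a field \cite[Proposition 5.7]{AM}.

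\begin{proof}[Proof of Proposition \ref{pro:colouring}]
Let $A_1,\dots,A_r$ represent the orbits in $\A.$ Let $R\subset\R$ be the ring generated by $1$ and the following finitely many numbers: the entries of the generators of $\Gamma$ and of their inverses, the coordinates of the vectors in $A_1,\dots,A_r,$ and the reciprocals of all non-zero differences of these coordinates. Then $\Gamma\le\GL_d(R)$ and $\bigcup\A\subset R^d.$

The quotient of $R$ by any maximal ideal is a finite field $\F.$ Reduction gives a map $c\colon R^d\to\F^d$ and a homomorphism $\rho\colon\Gamma\to\GL_d(\F)$ with
\[
c(\gamma v)=\rho(\gamma)\,c(v).
\]
So $c$ is invariant under $\Lambda=\ker\rho,$ which is normal and of finite index. If $u,v\in A_i$ are distinct, then some coordinate of $u-v$ is a unit of $R,$ whence $c(u)\ne c(v).$ Since $\rho(\gamma)$ is invertible, $c$ is injective on every $\gamma A_i$ as well.
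\end{proof}

\section{Polyhedra as cones}\label{sec:cones}

This section fixes notation for the known decompositions. Let $M$ be as in Theorem \ref{thm:ideal} or \ref{thm:truncated}. Give $\R^{n+1}$ the form $\ip{x}{y}=-x_0y_0+x_1y_1+\dots+x_ny_n,$ and let $\Hy^n=\{x : \ip{x}{x}=-1,\ x_0>0\}.$ Then $M=\widetilde M/\Gamma,$ where $\widetilde M\subseteq\Hy^n$ is convex and bounded by disjoint hyperplanes, and $\Gamma\le O(n,1)$ is finitely generated and acts freely on $\widetilde M.$ If $\partial M$ is empty, then $\widetilde M=\Hy^n.$ Arrange that $(1,0,\dots,0)$ is an interior point of $\widetilde M.$

In the cusps that do not meet $\partial M,$ choose embedded horoball neighbourhoods disjoint from each other and from $\partial M.$ Each lift has the form $\{x\in\Hy^n : \ip{x}{v}\ge-1\}$ for a unique light-like vector $v;$ call these vectors \emph{ideal.} Call the outward unit normals to the hyperplanes bounding $\widetilde M$ \emph{hyperideal.} The set $V$ of all ideal and hyperideal vectors is $\Gamma$--invariant, and $v_0>0$ for all $v\in V.$ Because the horoballs and the half-spaces complementary to $\widetilde M$ are pairwise disjoint,
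\begin{equation}\label{eq:disjoint}
\ip{u}{v}\le-1\qquad\text{for distinct } u,v\in V.
\end{equation}

For a finite set $A\subset V,$ let $C(A)$ be the cone of non-negative linear combinations of $A,$ and put
\[
P(A)=C(A)\cap\widetilde M.
\]
No $u\in V\setminus A$ lies in $C(A),$ since \eqref{eq:disjoint} would then give $\ip{u}{u}<0.$ Hence the extreme rays of $C(A)$ correspond exactly to the elements of $A,$ which are called its \emph{vertices.}

If $A$ spans $\R^{n+1},$ then $P(A)$ is a \emph{geodesic partially truncated polyhedron.} Indeed, in the projective model $C(A)$ is a polytope with vertices on or outside the unit sphere, and \eqref{eq:disjoint} has three consequences. Every edge meets the closed ball, as $\ip{u+v}{u+v}\le0.$ Only the hyperplanes polar to its own hyperideal vertices truncate the polytope, as $\ip{\cdot}{u}\le0$ on $C(A)$ for $u\in V\setminus A.$ Lastly, the sum $s$ of the vertices satisfies $\ip{s}{v}<0$ for all $v\in A,$ so $s$ is time-like and its ray meets the interior of $P(A).$

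In particular, if $A$ is a basis, then $P(A)$ is a non-degenerate \emph{geodesic partially truncated $n$--simplex.} When $\partial M$ is empty, it is a geodesic ideal $n$--simplex.

\begin{thm}[Epstein--Penner \cite{EP}, Kojima \cite{Ko1}]\label{thm:cells}
There is a $\Gamma$--invariant family $\A$ of finite subsets of $V,$ each spanning $\R^{n+1},$ such that $\A$ has finitely many orbits and the polyhedra $P(A),$ $A\in\A,$ are the $n$--cells of a locally finite decomposition of $\widetilde M.$ The cells meet face to face: each point of $P(A)\cap P(B)$ lies in a common face of $C(A)$ and $C(B).$
\end{thm}

This is also the starting point of \cite{LST}. What follows applies to any decomposition with these properties.

\section{The greedy construction}

Let $A\subset V$ be finite and linearly ordered. An \emph{expansion} of $x\in C(A)$ is a tuple $a=(a_v)_{v\in A}$ of non-negative numbers with $x=\sum a_vv.$ Since every $v_0$ is positive, the expansions of $x$ form a non-empty compact set. So there is a unique lexicographically largest one, found by using as much of the first vertex as possible, then as much of the second, and so on. Call it the \emph{greedy expansion} of $x.$ Call $S\subseteq A$ \emph{greedy} if it is contained in the support of some greedy expansion.

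\begin{lem}[Greedy construction]\label{lem:greedy}
Every expansion supported in a greedy set is greedy. The greedy sets $S$ are linearly independent, and the cones $C(S)$ triangulate $C(A).$
\end{lem}

\begin{proof}
Let $a$ be a greedy expansion which is positive on $S,$ and let $b$ be an expansion supported in $S.$ Suppose that $b'$ is a lexicographically larger expansion of the same point as $b.$ For small $\varepsilon>0,$ the tuple $a+\varepsilon(b'-b)$ is non-negative, expands the same point as $a,$ and is larger than $a.$ This contradiction proves the first claim.

It follows that a point has at most one expansion whose support is greedy. Hence the linear map $\R^S\to\R^{n+1},$ $b\mapsto\sum b_vv,$ is injective on the positive orthant, so $S$ is linearly independent. For the same reason, $C(S)\cap C(T)=C(S\cap T)$ for greedy $S$ and $T.$ Finally, subsets of greedy sets are greedy, and each point of $C(A)$ lies in the cone on the support of its greedy expansion.
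\end{proof}

\section{Proof of the theorems}

Apply Proposition \ref{pro:colouring} to the family $\A$ of Theorem \ref{thm:cells}, and let $N=\widetilde M/\Lambda.$ This is a finite regular cover of $M.$ Fix a linear order on the values of $c,$ the \emph{colours.} The vertices of each $A\in\A$ have distinct colours, so they inherit a linear order. By Lemma \ref{lem:greedy}, each cell $P(A)$ is subdivided into the simplices $P(S),$ where $S\subseteq A$ is a greedy basis. Since $\Lambda$ acts linearly and preserves colours, it permutes these simplices.

\emph{The simplices match.} Let $S\subseteq A$ and $T\subseteq B$ be greedy, where $A,B\in\A,$ and let $x\in P(S)\cap P(T).$ Then $x$ lies in a common face of $C(A)$ and $C(B).$ An expansion of $x$ in either cone can only use the vertices of that face, and both cones order these vertices by colour. So $x$ has the same greedy expansion in $A$ as in $B.$ By Lemma \ref{lem:greedy}, this expansion is supported both in $S$ and in $T.$ Thus
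\begin{equation}\label{eq:match}
P(S)\cap P(T)=P(S\cap T).
\end{equation}
The simplices therefore form a locally finite, $\Lambda$--invariant triangulation of $\widetilde M,$ which descends to a finite triangulation of $N.$

\emph{The simplices embed.} Let $\lambda\in\Lambda$ and $x\in P(S)\cap\lambda P(S).$ By \eqref{eq:match}, $x$ is a linear combination of vectors $v\in S\cap\lambda S.$ For each such $v,$ the vectors $v$ and $\lambda^{-1}v$ both lie in $S$ and have the same colour, so they are equal. Hence $\lambda$ fixes $x,$ and so $\lambda=1.$ Each simplex is thus disjoint from its other translates under $\Lambda,$ and embeds in $N.$

Theorems \ref{thm:ideal} and \ref{thm:truncated} follow. \qed

\begin{rem*}
The cover is explicit: it is a principal congruence cover of degree at most $|\GL_{n+1}(\F)|.$ If $\Gamma$ preserves a lattice $L\subset\R^{n+1}$ containing $V,$ one may instead colour by $L/qL,$ for any positive integer $q$ such that no difference of two distinct vertices of a representative cell lies in $qL.$ In that case the conclusions of Theorems \ref{thm:ideal} and \ref{thm:truncated} hold for the principal congruence covers of all but finitely many levels $q.$
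\end{rem*}

\begin{thebibliography}{99}

\bibitem{AM} M.\,F. Atiyah and I.\,G. Macdonald, \emph{Introduction to commutative algebra}, Addison--Wesley, 1969.

\bibitem{Be} N. Bergeron, \emph{Premier nombre de Betti et spectre du laplacien de certaines vari\'et\'es hyperboliques}, Enseign. Math. (2) 46 (2000), 109--137.

\bibitem{DRS} J.\,A. De Loera, J. Rambau and F. Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.

\bibitem{EP} D.\,B.\,A. Epstein and R.\,C. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988), 67--80.

\bibitem{Fr} R. Frigerio, \emph{On deformations of hyperbolic 3--manifolds with geodesic boundary}, Algebr. Geom. Topol. 6 (2006), 435--457.

\bibitem{FHH} D. Futer, E. Hamilton and N.\,R. Hoffman, \emph{Infinitely many virtual geometric triangulations}, J. Topol. 15 (2022), 2352--2388.

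\bibitem{Ge} H. Ge, \emph{Geometric ideal triangulations of hyperbolic 3--manifolds}, arXiv:2609.27635 (2026).

\bibitem{Ko1} S. Kojima, \emph{Polyhedral decomposition of hyperbolic manifolds with boundary}, Proc. Workshops Pure Math. 10, part III (1990), 37--57.

\bibitem{Ko2} S. Kojima, \emph{Polyhedral decomposition of hyperbolic 3--manifolds with totally geodesic boundary}, in: Aspects of low-dimensional manifolds, Adv. Stud. Pure Math. 20 (1992), 93--112.

\bibitem{Lo} D.\,D. Long, \emph{Immersions and embeddings of totally geodesic surfaces}, Bull. London Math. Soc. 19 (1987), 481--484.

\bibitem{LN} D.\,D. Long and G.\,A. Niblo, \emph{Subgroup separability and 3--manifold groups}, Math. Z. 207 (1991), 209--215.

\bibitem{LST} F. Luo, S. Schleimer and S. Tillmann, \emph{Geodesic ideal triangulations exist virtually}, Proc. Amer. Math. Soc. 136 (2008), 2625--2630.

\bibitem{Ma} A.\,I. Mal'cev, \emph{On isomorphic matrix representations of infinite groups}, Mat. Sbornik 8(50) (1940), 405--422.

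\bibitem{Sch} J.-M. Schlenker, \emph{Ideal triangulations of finite volume hyperbolic 3--manifolds}, arXiv:math/0210100 (2002).

\bibitem{ST} B. Sturmfels and R.\,R. Thomas, \emph{Variation of cost functions in integer programming}, Math. Programming 77 (1997), 357--387.

\end{thebibliography}

\end{document}
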